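\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defin}[teor]{Definition}
\newtheorem{remar}[teor]{Remark}
\newtheorem{corol}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}

\newcommand{\fdim}{\hspace*{\fill}$\Box$}
\newcommand{\dimostr}{\noindent{\bf Proof: }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\ddb}{\tfrac{i}{2}\partial\bar\partial}

\begin{document}

\centerline{\LARGE\bf Two short proofs on \K\ relatives}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Two \K\ manifolds are {\em relatives} when they have a \K\ submanifold
of positive dimension in common, and {\em weakly relatives} when they
have \K\ submanifolds which are isometric as Riemannian manifolds.
Di Scala and Loi proved that a projective \K\ manifold is never
relative to a bounded domain with its Bergman metric, and never weakly
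relative to an irreducible Hermitian symmetric space of noncompact
type. We give elementary proofs of both results (Theorem \ref{first}
and Theorem \ref{second}). The first comes down to polynomial
interpolation at finitely many points. For the second, we pass from
weak relatives to relatives by looking at the commutator of the two
complex structures. Neither proof needs Calabi's rigidity theorem, the
de Rham decomposition or any theorem on Ricci flat manifolds.

\vspace{0.3cm}

\noindent
{\it Subj.Class}: 53C55, 32A25.
\end{abstract}

\section{Introduction}

The theory of \K\ immersions, that is, of holomorphic isometric
immersions, goes back to Calabi \cite{ca}, who determined which complex
space forms can be immersed into which. Umehara \cite{um} went on to
show that finite dimensional complex space forms whose curvatures have
different signs do not even share a \K\ submanifold. Di Scala and Loi
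\cite{dl} gave this relation a name and proved the two theorems below.
Their work has been extended to homogeneous bounded domains by Mossa
\cite{mo}, to certain Hartogs domains by Zedda \cite{ze}, and to
products of homogeneous spaces by Loi, Mossa and Zuddas \cite{lm,lmz}.
The aim of this note is to simplify the proofs of the two original
theorems.

\vskip 0.3cm

\noindent
Throughout, a {\em projective \K\ manifold} is a complex submanifold of
$\C P^m$, $m<\infty$, with the metric induced by the Fubini--Study form
$\omega_{FS}=\ddb\log|Z|^2$.

\begin{defin}
\K\ manifolds $M_1$ and $M_2$ are {\em relatives} if some \K\ manifold
of positive dimension has a \K\ immersion into each of them.
\end{defin}

\begin{teor}[Di Scala--Loi]\label{first}
Let $D\subset\C^n$ be a bounded domain, equipped with its Bergman
metric. Then no projective \K\ manifold is relative to $D$.
\end{teor}

The second theorem concerns a weaker relation.

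\begin{defin}
\K\ manifolds $M_1$ and $M_2$ are {\em weakly relatives} if there are
\K\ immersions $S_1\to M_1$ and $S_2\to M_2$, where $S_1$ and $S_2$
have positive dimension and are locally isometric as Riemannian
manifolds.
\end{defin}

\begin{teor}[Di Scala--Loi]\label{second}
Let $M$ be a Hermitian symmetric space of noncompact type. Then no
projective \K\ manifold is weakly relative to $M$.
\end{teor}

In \cite[Theorem 1.4]{dl} the space $M$ is irreducible; we shall not
need this assumption. The metric of $M$ may be scaled arbitrarily, and
an irreducible Hermitian symmetric space of compact type becomes a
projective \K\ manifold after a rescaling \cite{nt}. So, as in
\cite{dl}, one obtains:

\begin{corol}
Two irreducible Hermitian symmetric spaces, one of compact and one of
noncompact type, are never weakly relatives.
\end{corol}

Let us compare our arguments with the earlier ones. The proofs in
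\cite{dl} and \cite{mo} immerse the domain in $\C P^\infty$ by a
specially built orthonormal basis, show that no curve is mapped into a
finite dimensional subspace, and conclude by Calabi's rigidity theorem.
We keep their observation that the presence of all polynomials in the
Bergman space is what matters, but we only compare two finite Gram
matrices (Lemma \ref{gram}).

To treat weak relatives, \cite{dl} uses the de Rham decomposition,
Calabi's theorem that flat space is not projective, the
Alekseevsky--Kimel'fel'd--Spiro theorem on locally homogeneous Ricci
flat spaces, and the uniqueness up to sign of the parallel complex
structure on an irreducible factor which is not Ricci flat. The later
reductions of Placini \cite{pl} and of \cite{lmz}, which cover more
ambient spaces, also have to rule out Ricci flat submanifolds. Here all
of this is replaced by the fact that a semidefinite operator which is
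similar to its negative must vanish (Lemma \ref{commutator}).

The remaining step, which handles the scale of the metric of $M$ by
means of a weighted Bergman space, follows \cite{dl}. We choose the
weight so that it is visibly bounded, and hence no result on the
integrability of polynomials has to be quoted.

\section{Proof of the main results}

Let $D\subset\C^n$ be a bounded domain and $\rho$ a positive, bounded,
continuous function on $D$. Let $\mathcal H_\rho$ be the Hilbert space
of holomorphic functions $F$ on $D$ with
$\|F\|^2=\int_D|F|^2\rho\,dV<\infty$, where $dV$ is Lebesgue measure.
It contains all polynomials. Its reproducing kernel $K_\rho(z,w)$ is
holomorphic in $(z,\bar w)$ and satisfies
\begin{equation}\label{kernel}
F(w)=\langle F,K_\rho(\cdot,w)\rangle,\qquad
K_\rho(z,z)=\sup_{\|F\|\le1}|F(z)|^2>0 .
\end{equation}
Put $\omega_\rho=\ddb\log K_\rho(z,z)$. For $\rho=1$ this is the \K\
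form of the Bergman metric.

\begin{lemma}\label{gram}
Let $\Delta\subset\C$ be a disc, and let $f:\Delta\to D$ and
$h:\Delta\to\C P^m$ be holomorphic maps. If
$f^*\omega_\rho=k\,h^*\omega_{FS}$ for a positive integer $k$, then $f$
is constant.
\end{lemma}
\dimostr
Shrinking $\Delta$, write $h=[Z]$ with
$Z:\Delta\to\C^{m+1}\setminus\{0\}$ holomorphic. By hypothesis
$\log K_\rho(f,f)-k\log|Z|^2$ is harmonic, so it equals
$2\,\mathrm{Re}\,u$ with $u$ holomorphic. Put
$H=e^uZ^{\otimes k}:\Delta\to\C^N$, where $N=(m+1)^k$. Then
\begin{equation}\label{polar}
K_\rho(f(\xi),f(\eta))=\langle H(\xi),H(\eta)\rangle
\end{equation}
for $\xi=\eta$. Both sides are holomorphic in $(\xi,\bar\eta)$, so they
have the same Taylor coefficients, and (\ref{polar}) holds for all
$\xi,\eta\in\Delta$.

If $f$ is not constant, pick $\xi_0,\dots,\xi_N\in\Delta$ with distinct
images $p_j=f(\xi_j)$. Since any $N+1$ vectors in $\C^N$ are dependent,
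$\sum a_jH(\xi_j)=0$ for some $a_j\in\C$, not all zero. By
(\ref{kernel}) and (\ref{polar}),
$$
\Big\|\sum_j\bar a_jK_\rho(\cdot,p_j)\Big\|^2
=\sum_{j,l}a_l\bar a_jK_\rho(p_l,p_j)
=\Big|\sum_l a_lH(\xi_l)\Big|^2=0 .
$$
Hence $\sum a_jF(p_j)=0$ for every $F\in\mathcal H_\rho$. This fails
for a polynomial $F$ with $F(p_j)=\bar a_j$ for all $j$.
\fdim

\vskip 0.3cm

\noindent
{\bf Proof of Theorem \ref{first}}

\noindent
A small holomorphic disc in a common \K\ submanifold would give
holomorphic immersions $f:\Delta\to D$ and $h:\Delta\to\C P^m$ with
$f^*\omega_1=h^*\omega_{FS}$. Lemma \ref{gram}, with $\rho=1$ and
$k=1$, excludes this.
\fdim

\begin{remar}\rm
The two devices in Lemma \ref{gram} are classical. The polarization
leading to (\ref{polar}) underlies Calabi's diastasis \cite{ca}, and is
applied to relatives in \cite{um,cdy}. The linear independence of the
functions $K_\rho(\cdot,p_j)$ is a standard property of reproducing
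kernels; for two points it is used in \cite[Proposition 2.1]{lp}.
\end{remar}

Theorem \ref{second} needs two further steps. The isometry between the
two submanifolds need not be holomorphic, and the metric on each
irreducible factor of $M$ is an arbitrary positive multiple of the
Bergman metric. The next lemma deals with the first point.

Recall from \cite{gk} that the holomorphic bisectional curvature of a
\K\ manifold is
$$
B(X,Y)=g(R(X,JX)JY,Y)=g(R(X,Y)Y,X)+g(R(X,JY)JY,X).
$$
Thus $B\le0$ when the sectional curvature is nonpositive. Moreover, the
Gauss equation of a \K\ submanifold $S\subset M$ with second
fundamental form $\alpha$ reads
$B_S(X,Y)=B_M(X,Y)-2|\alpha(X,Y)|^2$, so the condition $B\le0$ passes
to \K\ submanifolds.

\begin{lemma}\label{commutator}
Let $M$ be a \K\ manifold with $B\le0$. If $M$ and $\C P^m$ are weakly
relatives, then they are relatives.
\end{lemma}
\dimostr
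Identify connected open subsets of $S_1$ and $S_2$ by means of the
local isometry. We get one Riemannian manifold $(S,g)$ with two
parallel orthogonal complex structures $J$ and $J'$, and \K\ immersions
$h_1:(S,J)\to M$ and $h_2:(S,J')\to\C P^m$. Consider the parallel
tensor
$$
C=JJ'-J'J=(J-J')(J+J').
$$
It has constant rank, and $JC=-CJ$.

Suppose that $C$ is not invertible. Then $J-J'$ or $J+J'$ has a nonzero
kernel. We may assume that $E=\ker(J-J')\neq0$, since we can replace
$J'$ by $-J'$ and compose $h_2$ with the complex conjugation of
$\C P^m$. The distribution $E$ is parallel, hence integrable. It is
$J$-invariant, because $Jv=J'v$ implies $J'(Jv)=-v=J(Jv)$. So a leaf of
$E$ is a complex submanifold on which $J=J'$, and $h_1$, $h_2$ restrict
to \K\ immersions of this leaf.

Suppose that $C$ is invertible. Fix a tangent vector $X$ and put
$A=R(X,JX)J$. The skew operator $R(X,JX)$ commutes with the parallel
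tensors $J$ and $C$, so $A$ is symmetric and $C^{-1}AC=-A$. In
particular $A$ has trace zero. But $g(AY,Y)=B_S(X,Y)\le0$ for all $Y$,
so $A=0$. Thus $R(X,JX)=0$ for all $X$. On a \K\ manifold $R(X,JY)$ is
symmetric in $X$ and $Y$, and it follows that $R=0$. In local Euclidean
coordinates $J$ and $J'$ are then constant. For a unit vector $v$, the
maps $x+iy\mapsto xv+yJv$ and $x+iy\mapsto xv+yJ'v$ are \K\ immersions
of a small flat disc into $(S,J)$ and $(S,J')$. Composing them with
$h_1$ and $h_2$, we see again that $M$ and $\C P^m$ are relatives.
\fdim

\begin{remar}\rm
The tensor $C$ and the kernels of $J\pm J'$ are familiar from
bi-Hermitian geometry (see e.g. \cite{agg}), and the trace argument is
the usual reason why hyperk\"ahler metrics are Ricci flat. Under the
hypothesis $B\le0$ it gives flatness at once. Note also that the flat
case does not have to be excluded: it supplies a common curve by itself.
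\end{remar}

\noindent
{\bf Proof of Theorem \ref{second}}

\noindent
We use the following standard facts \cite[Chapters V and VIII]{he}. The
space $M$ has nonpositive sectional curvature. It is biholomorphic to a
product $D=D_1\times\dots\times D_s$ of simply connected bounded
homogeneous domains, in such a way that its \K\ form is
$\omega=\sum c_j\,\ddb\log K_j$. Here $c_j>0$, and $K_j$ is the Bergman
kernel of $D_j$ on the diagonal, viewed as a function on $D$.

Choose a positive integer $k$ such that $t_j=kc_j\ge1$ for all $j$, and
put
$$
Q=\prod_jK_j^{t_j},\qquad \rho=\prod_jK_j^{1-t_j}.
$$
Taking $F$ constant in (\ref{kernel}) gives
$K_j\ge1/\mathrm{vol}(D_j)$, so $\rho$ is bounded. We claim that
$\omega_\rho=k\omega$.

Let $\varphi=(\varphi_1,\dots,\varphi_s)$ with
$\varphi_j\in\mathrm{Aut}(D_j)$, and let $\chi$ be a holomorphic branch
of $\prod(\det\varphi_j')^{t_j}$ on $D$. The transformation rule
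$(K_j\circ\varphi)|\det\varphi_j'|^2=K_j$ shows that the measure
$d\mu=Q\rho\,dV$ is $\varphi$-invariant and that
$(Q\circ\varphi)|\chi|^2=Q$. Since $\|F\|^2=\int_D|F|^2Q^{-1}d\mu$, the
map $F\mapsto\chi\cdot(F\circ\varphi)$ is a unitary operator of
$\mathcal H_\rho$. By (\ref{kernel}),
$$
K_\rho(z,z)=|\chi(z)|^2K_\rho(\varphi(z),\varphi(z)).
$$
So $K_\rho(z,z)/Q(z)$ is invariant under a transitive group. It is
therefore constant, which proves the claim.

Now assume that $M$ is weakly relative to a projective \K\ manifold,
hence to some $\C P^m$. By Lemma \ref{commutator}, $M$ and $\C P^m$ are
relatives, so there are holomorphic immersions $f:\Delta\to D$ and
$h:\Delta\to\C P^m$ with $f^*\omega=h^*\omega_{FS}$. Then
$f^*\omega_\rho=k\,h^*\omega_{FS}$, and this contradicts Lemma
\ref{gram}.
\fdim

\begin{remar}\rm
The quotient $K_\rho/Q$ is Rawnsley's $\varepsilon$-function \cite{ra},
and its constancy on homogeneous domains is used in the same way in
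\cite{dl,mo}. The tensor power in Lemma \ref{gram} plays the role of
the Veronese map in \cite{dl}.
\end{remar}

\end{document}
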